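\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\let\epsilon=\varepsilon
\let\phi=\varphi
\let\emptyset=\varnothing
\newcommand{\sm}{\smallsetminus}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Stars and cliques on linearly many vertices}
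\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$-uniform hypergraphs on $n$ vertices, $k=\ell t$, in which any two edges share a multiple of $t$ vertices or at least $s$ vertices. {\L}uczak, Polcyn, and Reiher showed that if $t\mid\ell$, $s=k-\ell$, and $n$ is large in terms of $k$, then more than $\binom{\lfloor n/t\rfloor}{\ell}$ edges force a vertex lying in a fraction $1/(3t)$ of the edges. We prove such a theorem, with the asymptotically best possible fraction, for $n\ge Ck$ with $C$ independent of $\ell$, and for every $\ell\ge2$ with $t\nmid\ell+1$. For the remaining $\ell$ no constant fraction is forced. For fixed $k$ we also treat all $s\le k-\ell$. The least possible maximum degree jumps at this number of edges exactly when $s\ge t$, and beyond the jump disjoint stars are asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

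A \emph{$k$-graph} $H$ on a vertex set $V$ is a family of $k$-subsets of $V$, called \emph{edges}. We write $n=|V|$, and $\Delta(H)$ is the largest number of edges through one vertex. The $k$-graph is \emph{$I$-intersecting} if $|e\cap f|\in I$ for all $e,f\in H$. The extremal theory of such hypergraphs goes back to Erd\H os, Ko, and Rado~\cite{EKR} and to Deza, Erd\H os, and Frankl~\cite{DEF}. Throughout, $t,\ell\ge2$ are integers,
\[
 k=\ell t\,,\qquad N=\lfloor n/t\rfloor\,,\qquad M=\binom N\ell\,,
\]
and $\cJ(k,t,s)$ is the class of $I$-intersecting $k$-graphs for
\[
 I=\{i\colon t\mid i\text{ or }i\ge s\}\,.
\]
We put $h=k-s$. If $t\mid s-1$, then $s$ and $s-1$ define the same class, so it suffices to consider $t\nmid s-1$.

Two constructions compete in this class. A \emph{thick clique} consists of all unions of $\ell$ out of $N$ disjoint $t$-sets. It has $M$ edges and maximum degree $O(n^{\ell-1})$. A \emph{full star} consists of all $k$-sets containing a fixed $s$-set, and vertex disjoint unions of full stars also belong to $\cJ(k,t,s)$.

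{\L}uczak and Polcyn~\cite{LP} discovered that in $\cJ(4,2,2)$ the least possible maximum degree changes its order of magnitude when the number of edges passes from $M$ to $M+1$. {\L}uczak, Polcyn, and Reiher~\cite{LPR} extended this to $s=k-\ell$ whenever $t\mid\ell$. They proved that for $n\ge n_0(k)$ more than $M$ edges force $\Delta(H)\ge|H|/(3t)$, and they described the extremal hypergraphs. They give no value for $n_0$, and their argument involves the constant $k^{k^3}$. We reduce $n_0$ to a constant multiple of $k$ and determine all $\ell$ and $s\le k-\ell$ for which there is a jump.

To measure the performance of disjoint stars of degree at most $D$, let
\[
 F(x,D)=\max\Bigl\{\sum_i\frac{b_i^h}{h!}\colon b_i\ge0,\ \sum_ib_i\le x,\ \frac{b_i^h}{h!}\le D\Bigr\}\,.
\]
By convexity,
\begin{equation}\label{eq:F}
 F(x,D)=D\,\psi_h\Bigl(\frac{x}{(h!D)^{1/h}}\Bigr)\,,\quad\text{where}\quad
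 \psi_h(z)=\lfloor z\rfloor+(z-\lfloor z\rfloor)^h\,.
\end{equation}
The continuous function $\psi_\ell(z)/z^\ell$ equals $1$ on $(0,1]$ and decreases strictly to $0$ on $[1,\infty)$. Let $z_0$ be the point where it equals $t^{-\ell}$, and put $c_{\ell,t}=1/\psi_\ell(z_0)$. From $\psi_\ell(t)=t$ and $\psi_\ell(z)\le z$ we get
\[
 t^{-\ell/(\ell-1)}\le c_{\ell,t}\le 1/t\,.
\]

\begin{theorem}\label{thm:main}
For all $t\ge2$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $\ell\ge2$, $t\nmid\ell+1$, and $n\ge Ck$. If $H\in\cJ(k,t,k-\ell)$ has $n$ vertices and at least $M$ edges, then either $H$ is a thick clique or
\[
 \Delta(H)\ge(1-\epsilon)\,c_{\ell,t}\,|H|\,.
\]
For no pair $\ell,t$ can $c_{\ell,t}$ be replaced by a larger number.
\end{theorem}

If $t\mid\ell$, then $c_{\ell,t}\ge1/(2t)$, so the main theorem of~\cite{LPR} holds with $n_0=C(t)k$. For fixed $\ell$ divisible by $t$ and $n\to\infty$, the value $c_{\ell,t}$ can already be extracted from~\cite[Section~3]{LPR}. Since always $\Delta(H)\ge k|H|/n$, we also obtain a statement with no assumption on $n$: \emph{if $t\nmid\ell+1$, then every $H\in\cJ(k,t,k-\ell)$ with more than $M$ edges has $\Delta(H)\ge c(t)|H|$, where $c(t)>0$ depends only on $t$.} With the sharp constant some assumption on $n$ is necessary (Proposition~\ref{prop:ex}).

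Our second result allows smaller $s$.

\begin{theorem}\label{thm:all}
Fix $t$, $\ell$, and $s$ with $t\le s\le k-\ell$ and $t\nmid s-1$, and let $n\to\infty$. If $H\in\cJ(k,t,s)$ has at least $M$ edges and is not a thick clique, then
\[
 |H|\le(1+o(1))\,F(n,\Delta(H))\,.
\]
Conversely, if $D\to\infty$, then some union of disjoint full stars has maximum degree at most $D$ and $(1-o(1))F(n,D)$ edges.
\end{theorem}

For $h>\ell$ it follows that the least maximum degree of a member of $\cJ(k,t,s)$ with $M+1$ edges is
\[
 \frac{1+o(1)}{h!}\Bigl(\frac{h!M}{n}\Bigr)^{h/(h-1)}=\Theta\bigl(n^{(\ell-1)h/(h-1)}\bigr)\,.
\]
If $t\mid\ell+1$, then $\cJ(k,t,k-\ell)=\cJ(k,t,k-\ell-1)$, and the jump leads from $n^{\ell-1}$ only to $n^{\ell-1/\ell}$. So the divisibility condition in Theorem~\ref{thm:main} is necessary. For $s<t$ there is no jump at $M$ (Proposition~\ref{prop:ex}).

For hypergraphs in which \emph{all} intersections are divisible by $t$, Frankl and Tokushige~\cite{FT} proved the bound $|H|\le M$ for $n\ge n_0(k)$. Cherkashin and Prozorov~\cite{CP} obtained it for $t=2$ and even $n>10k^7$. As a tool we prove a form of this bound for $n\ge C(t)k$, with a saving for edges that break the divisibility. In this range delta systems are of no use, and we replace their kernels by a probabilistic notion based on the junta method of Dinur and Friedgut~\cite{DF}. The division into teams and stars with private bodies is taken from~\cite{LP,LPR}.

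Section~\ref{sec:str} states two structure theorems, and Section~\ref{sec:deg} derives the results above from them. Section~\ref{sec:tools} develops the tools for their proofs, which are given in Section~\ref{sec:proofs}.

\section{The structure theorems}\label{sec:str}

An edge \emph{splits} a set $T$ if it meets $T$ without containing it. A \emph{star} is a family of edges with a common vertex. The first theorem concerns fixed uniformity.

\begin{theorem}\label{thm:fixed}
Fix $t,\ell,s$ as in Theorem~\ref{thm:all} and $\Lambda,\eta>0$, and let $n$ be large. If $H\in\cJ(k,t,s)$ has $m\ge M$ edges and $\Delta(H)\le\Lambda(m/n)^{h/(h-1)}$, then there are partitions $V=V_T\cup R$ and $H=H_T\cup H_S\cup H_R$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $V_T$ is a disjoint union of $t$-sets split by no edge, and $H_T$ consists of the edges inside $V_T$;
\item $H_S$ is a union of stars $H^1,H^2,\dots$, and there are disjoint sets $B_i\subseteq R$ with $|H^i|\le|B_i|^h/h!$;
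\item $|H_R|\le\eta|R|m/n$.
\end{enumerate}
\end{theorem}

The second one concerns large uniformity.

\begin{theorem}\label{thm:large}
For all $t\ge2$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $\ell\ge C$, $t\nmid\ell+1$, $s=k-\ell$, and $n\ge Ck$. If $H\in\cJ(k,t,s)$ has $m\ge M$ edges and is not a thick clique, then there are at most $t$ sets of size $s$ such that all but $\epsilon m$ edges contain at least $(1-\epsilon)s$ vertices of one of them.
\end{theorem}

The following examples mark the limits of these results. The second uses the Hadamard construction of Frankl and Odlyzko~\cite{FO}.

\begin{prop}\label{prop:ex}
\begin{enumerate}[label=\upshape(\alph*)]
\item If $s<t$, $k$ is fixed, and $n$ is large, then some $H\in\cJ(k,t,s)$ has more than $M$ edges and $\Delta(H)=O(n^{\ell-1})$.
\item Let $t\ge16$ be a power of $2$, let $\ell$ be a large multiple of $16$, and let $n=5tk/4$. Then some $H\in\cJ(k,t,k-\ell)$ has more than $M$ edges and $\Delta(H)<0.9\,c_{\ell,t}|H|$.
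\end{enumerate}
\end{prop}

\begin{proof}
(a) Take a thick clique on $N-2$ disjoint $t$-sets, and divide $2t$ further vertices into sets $Y$ and $B$ of sizes $t-1$ and $t+1$. Add all unions of $Y$, one vertex of $B$, and $\ell-1$ of the $t$-sets. This gives $\binom{N-2}{\ell}+(t+1)\binom{N-2}{\ell-1}>M$ edges.

(b) Divide $V$ into $5t\ell/16$ blocks of size $4t$, each regarded as an affine space over $\mathbb F_2$. An edge is formed by choosing $\ell/2$ blocks and one of the $8t-2$ affine hyperplanes in each. All intersections are divisible by $t$, and
\[
 |H|\ge\frac1\ell\bigl(\mathrm e\,(5t/8-1)(8t-2)\bigr)^{\ell/2}>(5\mathrm et/4)^\ell\ge M\,.
\]
As $H$ is regular, $\Delta(H)=4|H|/(5t)$, while $c_{\ell,t}\to1/t$ as $\ell\to\infty$.
\end{proof}

\section{Minimum maximum degree}\label{sec:deg}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For the converse statement take $\lfloor n/(h!D)^{1/h}\rfloor$ disjoint full stars on $\lfloor(h!D)^{1/h}\rfloor$ vertices each, and one more on at most that many of the remaining vertices, as large as possible.

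If the first statement fails, there are $\epsilon>0$ and a sequence of counterexamples $H$ with $n\to\infty$ and $m=|H|>(1+\epsilon)F(n,D)$, where $D=\Delta(H)$. Put $z=n/(h!D)^{1/h}$. We have $D=O((m/n)^{h/(h-1)})$. Indeed, for $z\ge1$ this follows from $m>Dz/2$, and for $z<1$ from $D\le m$ and $m>n^h/h!$. So Theorem~\ref{thm:fixed} applies with $\eta=o(1)$.

Put $r=|R|$, $y=r/n$, and $N'=(n-r)/t$. Every edge meets $R$ in a multiple of $t$ vertices and $H$ is not a thick clique, so $r\ge t$. Thus $N-N'=\lfloor r/t\rfloor\ge r/(2t)$, and $\xi=1-(N'/N)^\ell$ is at least $y/2$. Since $|H_T|\le\binom{N'}\ell\le(1-\xi)m$ and $|H_R|=o(\xi m)$, we obtain
\[
 F(r,D)\ge|H_S|\ge(1-o(1))\,\xi m\,.
\]
As $F(r,D)\le r^h/h!$ and $m/n\to\infty$, this forces $r\to\infty$. Hence $1-N'/N=(1+o(1))y$, and
\begin{equation}\label{eq:Fr}
 F(r,D)\ge(1-o(1))\bigl(1-(1-y)^\ell\bigr)m\,.
\end{equation}
It suffices to deduce $F(n,D)\ge(1-o(1))m$ along a subsequence.

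If $h=\ell$, the definition of $F$ gives
\[
 F(n,D)\ge F(r,D)+F(n-r,D)\ge F(r,D)+(1-y)^\ell F(n,D)\,,
\]
and we are done by~\eqref{eq:Fr}. If $h>\ell$ and $z\to\infty$, then~\eqref{eq:F} gives $F(n,D)\sim Dz\ge F(r,D)/y$, and~\eqref{eq:Fr} applies again. If $h>\ell$ and $z$ is bounded, then $m\ge D=\Omega(n^h)$. Thus $|H_T|=o(m)$ and $F(n,D)\ge|H_S|\ge(1-o(1))m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $s=k-\ell$ satisfies $s\ge t$ and $t\nmid s-1$. Let $H$ have $m\ge M$ edges and not be a thick clique.

For large $\ell$ apply Theorem~\ref{thm:large} with $\epsilon/2$. Summing the degrees of the at most $ts$ vertices it provides, we get $\Delta(H)\ge(1-\epsilon)m/t\ge(1-\epsilon)c_{\ell,t}m$.

Only boundedly many $\ell$ remain, so we may fix $\ell$ and let $n\to\infty$. With $z=n/(\ell!\Delta(H))^{1/\ell}$, Theorem~\ref{thm:all} gives
\[
 (1-o(1))\frac{n^\ell}{t^\ell\ell!}\le m\le(1+o(1))\Delta(H)\psi_\ell(z)=(1+o(1))\frac{n^\ell}{\ell!}\cdot\frac{\psi_\ell(z)}{z^\ell}\,.
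\]
Hence $z\le z_0+o(1)$ and $m\le(1+o(1))\Delta(H)\psi_\ell(z_0)$, as required.

Finally, fix $z<z_0$ and put $D=(n/z)^\ell/\ell!$. For large $n$, disjoint stars of degree at most $D$ provide $(1-o(1))D\psi_\ell(z)>M$ edges. Letting $z\to z_0$ shows that $c_{\ell,t}$ is optimal.
\end{proof}

Two quantitative questions remain open. The constant $C$ that we obtain grows very fast with $t$, whereas Proposition~\ref{prop:ex} only shows that it must grow linearly. In particular, we do not know whether the bound $|H|/(3t)$ of~\cite{LPR} holds for every $n$. Also, our proof of Theorem~\ref{thm:all} gives no good bound on $n$ when $h>\ell$.

\section{Tools}\label{sec:tools}

We write $X+v$ for $X\cup\{v\}$ and $\one_X$ for the characteristic vector of $X$.

\subsection{Kernels}
Let $H\in\cJ(k,t,s)$ with $t\nmid s-1$. Call $K\subseteq V$ a \emph{kernel} if for every set $Z$ of at most $k$ vertices some edge $f\supseteq K$ satisfies $f\cap Z\subseteq K$. Edges are kernels, and so is the common part of a sunflower with $k+1$ edges. The \emph{body} of a kernel $K$ is
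\[
 B(K)=\{v\notin K\colon K+v\text{ is a kernel}\}\,.
\]

\begin{lemma}\label{lem:ker}
\begin{enumerate}[label=\upshape(\alph*)]
\item Any two kernels $K,K'$, possibly equal, satisfy $|K\cap K'|\in I$.
\item If a kernel $K'$ meets $B(K)$, then $|K\cap K'|\ge s$.
\item An $s$-set lies in at most $(b+h\sqrt{kn})^h/h!$ edges $f$ with the property that $|B(K)|\le b$ for all kernels $K\subseteq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an edge $f\supseteq K$ with $f\cap K'\subseteq K$, and then an edge $f'\supseteq K'$ with $f'\cap f\subseteq K'$. Then $f\cap f'=K\cap K'$.

(b) By (a), both $|K\cap K'|$ and $|K\cap K'|+1$ lie in $I$. Since $s-1\notin I$, two consecutive members of $I$ are at least $s$.

(c) Let $a_i$ be the largest number of such edges through a set $X$ of size $k-i$. If $X$ is not a kernel, all edges through $X$ meet a fixed set of at most $k$ further vertices, so there are at most $ka_{i-1}$ of them. If $X$ is a kernel, at most $b^i/i!$ of them lie inside $X\cup B(X)$. Each of the others contains a set $X+v$ that is not a kernel, which requires $i\ge2$ and leaves at most $nka_{i-2}$ edges. With $q=\sqrt{kn}\ge k$, induction gives $a_i\le\sum_{j\le i}q^{i-j}b^j/j!\le(b+iq)^i/i!$.
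\end{proof}

If $f$ is an edge of a $k$-partite $k$-graph, $f_j$ denotes its vertex in the $j$th class, and $f_A=\{f_j\colon j\in A\}$.

\begin{theorem}[F\"uredi~\cite{Fu}]\label{thm:fur}
For every $k$ there is $c>0$ such that every $k$-graph $G$ has a $k$-partite subgraph $G'$ with $|G'|\ge c|G|$ and the following property. There is a family $\cM$ of subsets of $[k]$, containing $[k]$ and closed under intersections, such that $\{j\colon f_j=f'_j\}\in\cM$ for all $f,f'\in G'$, and $f_A$ is the common part of a sunflower with $k+1$ edges in $G'$ whenever $f\in G'$ and $[k]\ne A\in\cM$.
\end{theorem}

\subsection{Random subsets}
Let $S_\lambda$ contain each vertex independently with probability $\lambda$, and write $\mu_\lambda(\cA)=\PP(S_\lambda\in\cA)$. Put $\lambda_0=1/(4t)$. The constants $C_1,C_2,\dots$ depend only on $t$.

We use two known facts about an increasing family $\cA$; see also~\cite[Section~2.2]{EKL}. First, $\mu_{\lambda^\gamma}(\cA)\le\mu_\lambda(\cA)^\gamma$ for $\gamma\ge1$ \cite[Theorem~2.38]{Gr}. Second, Friedgut's junta theorem~\cite{Fr} and the Margulis--Russo formula give the following. For all $\zeta,\delta>0$ there is $j$ such that if $\zeta\le\lambda\le1-\zeta$ and $\frac{d}{d\lambda}\mu_\lambda(\cA)\le1/\zeta$, then $\mu_\lambda(\cA\triangle\cB)\le\delta$ for some family $\cB$ depending on at most $j$ vertices. The next lemma is a form of an argument from~\cite{DF}.

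\begin{lemma}\label{lem:junta}
If $\cA$ is increasing and $\mu_{\lambda_0}(\cA)<0.9$, then there is a set $J$ of at most $C_1$ vertices such that $\PP(S_\lambda\sm J\in\cA)\le\lambda^{t+1}$ for all $\lambda\le\lambda_0/2$.
\end{lemma}

\begin{proof}
At some $\lambda'\in[\lambda_0/2,\lambda_0]$ the derivative of $\mu_\lambda(\cA)$ is at most $2/\lambda_0$. Apply the junta theorem there with $\delta=(\lambda_0/2)^{t+1}/20$, and let $\cB$ depend on $J$. The event $S_{\lambda'}\notin\cB$ has probability at least $1/20$ and is independent of the event $S_{\lambda'}\sm J\in\cA$. Together they imply $S_{\lambda'}\in\cA\sm\cB$. So the latter event has probability at most $20\delta$. By monotonicity the assertion holds for $\lambda=\lambda_0/2$, and the first fact extends it to smaller $\lambda$.
\end{proof}

The following counting lemma is a variant of Samorodnitsky's inequality for ranks of random subsets~\cite{Sa}.

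\begin{lemma}\label{lem:count}
Let $\cG$ be a nonempty family of $u$-sets, and let $2^{\phi(S)}$ be the largest number of members of $\cG$ that agree outside $S$. Then $|\cG|\le\lambda^{-u}2^{\EE\phi(S_{2\lambda})}$ for $0<\lambda\le1/2$.
\end{lemma}

\begin{proof}
At most $2^{\phi(S)}$ members lie inside $S$, so $\lambda^u|\cG|\le\EE2^{\phi(S_\lambda)}$. We show that $\EE2^{\phi(S_\lambda)}\le2^{\EE\phi(S_{2\lambda})}$ for every function $\phi$ whose increments $\delta=\phi(S+v)-\phi(S)$ all lie in $[0,1]$, as ours do. Averaging over one vertex $v$, we have
\[
 (1-\lambda)2^{\phi(S)}+\lambda2^{\phi(S+v)}\le2^{\phi(S)}(1+\lambda\delta)\le2^{(1-2\lambda)\phi(S)+2\lambda\phi(S+v)}\,.
\]
The last exponent is a function on the subsets of $V\sm\{v\}$ with increments in $[0,1]$, so induction finishes the proof.
\end{proof}

\subsection{Robust patterns}
For a set system $\cF$ let
\[
 \cD(\cF)=\bigl\{\one_X-\one_{X'}\colon X,X'\in\cF\cup\{\emptyset\}\bigr\}\,.
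\]
A \emph{pattern} is a nonzero vector $w\in\{0,\pm1\}^V$, its \emph{size} is $|\supp w|$, and a vector \emph{extends} $w$ if it agrees with $w$ on $\supp w$. Let $\cA(w)$ be the increasing family of those $S$ for which some $a\in\cD(\cF)$ extends $w$ and has its support in $S\cup\supp w$. Call $w$ \emph{robust for $\cF$} if its size is at most $t$ and $\mu_{\lambda_0}(\cA(w))\ge0.9$. Clearly $-w$ is then robust too.

For $1\le j\le t$, let $E_j(S)$ be the set of vertices $v$ with the following property: some $a\in\cD(\cF)$ with $v\in\supp a\subseteq S$ extends no robust pattern of size at most $j$ whose support contains $v$. Finally, $\cF$ and $\cF'$ are \emph{orthogonal} if $t$ divides $|X\cap X'|$ for all $X\in\cF$ and $X'\in\cF'$.

\begin{lemma}\label{lem:rob}
\begin{enumerate}[label=\upshape(\alph*)]
\item If $w$ and $w'$ are robust for orthogonal systems $\cF$ and $\cF'$, respectively, then $t\mid\langle w,w'\rangle$.
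\item For every $\cF$, every vertex $v$, and $\lambda\le\lambda_0/2$ we have $\PP(v\in E_j(S_\lambda))\le C_2\lambda^{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose disjoint random sets $S,S'$, each distributed as $S_{\lambda_0}$. With probability at least $0.8-2t\lambda_0>0$ we have $S\in\cA(w)$, $S'\in\cA(w')$, and $S\cap\supp w'=S'\cap\supp w=\emptyset$. The supports of the corresponding extensions $a,a'$ then meet only in $\supp w\cap\supp w'$. So $\langle w,w'\rangle=\langle a,a'\rangle$, which is a multiple of $t$.

(b) Grow two trees of patterns with roots $\pm\one_{\{v\}}$. If a node $w$ has size at most $j$ and is not robust, let $J(w)$ be the set given by Lemma~\ref{lem:junta} for $\cA(w)$. Give $w$ the children $w\pm\one_{\{x\}}$ for $x\in J(w)\sm\supp w$. The number of nodes is bounded in terms of $t$.

Suppose $a$ witnesses $v\in E_j(S)$, and descend through nodes extended by $a$ for as long as possible. None of them is robust with size at most $j$. So we end either at a node $w$ of size $j+1$, whose support lies in $S$, or at a node $w$ with $S\sm J(w)\in\cA(w)$. For each node the respective event has probability at most $\lambda^{j+1}$.
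\end{proof}

\subsection{The divisible part of a hypergraph}
For a $k$-graph $H$, let $H_0$ be the set of edges that meet every edge of $H$ in a multiple of $t$ vertices. Here a \emph{team} is a $t$-set $T$ such that $\one_T$ is robust for $H_0$, and $R$ is the set of vertices in no team. Every team lies in an edge of $H_0$.

Since $H_0$ is orthogonal to itself, Lemma~\ref{lem:rob}(a) shows that its robust patterns have size exactly $t$, and that any two are equal up to sign or have inner product $0$. Hence the teams are disjoint. By Bessel's inequality, every vertex lies in the supports of at most $t$ robust patterns, counted up to sign.

\begin{prop}\label{prop:div}
For every $t$ there are $c\in(0,1]$ and $C_3$ with the following property. For each $k$-graph $H$ on $n\ge C_3k$ vertices there is an integer $\theta$ with $\lfloor|R|/t\rfloor\le\theta\le N$ such that
\begin{enumerate}[label=\upshape(\roman*)]
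\item if $\theta=0$, then $H$ is contained in a thick clique;
\item there are at most $\min\{tn,2t^3k\theta\}$ edges such that every edge of $H\sm H_0$ meets one of them in a number of vertices not divisible by $t$;
\item $|H_0|\le M\mathrm e^{-c\ell\theta/N}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N'$ be the number of teams and $p=\ell/N$. We may assume that $p$ is as small as we wish. To each team $T$ attach the vector $\chi_T=(|e\cap T|)_{e\in H}\in\ZZ_t^H$. Pick teams one at a time, each with its vector outside the group generated by the earlier vectors, for as long as possible. Let $\Pi$ be the set of picked teams. Then every $\chi_T$ is an integer combination of the picked vectors, and distinct subsets of $\Pi$ have distinct sums. Put
\[
 \theta=|\Pi|+\lfloor|R|/t\rfloor\,,\quad\text{so that}\quad N'-|\Pi|=N-\theta\,.
\]
If $\theta=0$, no team is split and $|R|<t$, so no edge meets $R$. This proves~(i), and also (ii) and (iii) in this case. From now on $\theta\ge1$. The union $W$ of $R$ and the teams in $\Pi$ has at most $2t\theta$ vertices.

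In a group of order at most $t^a$, every generating set contains a generating set of size at most $ta$. The rows $(|e\cap T|)_T$, $e\in H$, generate modulo $t$ a group of order at most $t^{|\Pi|}$, and each has at most $k$ nonzero entries. So at most $kt|\Pi|$ teams are split by some edge. Their union with $R$ is a set $V^*$ of at most $2t^2k\theta$ vertices, and $|e\cap f|\equiv|e\cap f\cap V^*|\pmod t$ for all edges $e,f$. Some at most $t|V^*|$ edges have traces on $V^*$ that generate all such traces modulo $t$. These edges satisfy~(ii).

We turn to~(iii). For $f\in H_0$, let $\tau(f)$ be the union of the teams outside $\Pi$ that lie in $f$. Let $\sigma(f)$ be what remains of $f$ after deleting all teams that lie in $f$. Define the \emph{order} $u$ of $f$ by $|f\sm\tau(f)|=ut$. We record two observations.
\begin{enumerate}[label=(\Alph*)]
\item The sets $\tau(f)$ and $\sigma(f)$ determine $f$. Indeed, as $f\in H_0$, they determine the sum of the $\chi_T$ over the teams $T\in\Pi$ inside $f$.
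\item Given $u$ and $\sigma(f)\cap W$, there are at most $2^{ut^2}$ possibilities for $\sigma(f)$. Indeed, we know $f\cap R$ and the numbers $|f\cap T|\bmod t$ for $T\in\Pi$, and hence these numbers for all teams. So we know which teams $f$ splits, and there are at most $ut$ of them.
\end{enumerate}

Fix $u\ge1$ and a union $\tau$ of $\ell-u$ teams outside $\Pi$, and let
\[
 \cG=\{f\sm\tau\colon f\in H_0,\ \tau(f)=\tau\}\,.
\]
Consider members of $\cG$ that agree outside $S$, and let $X_0$ be one of them. Let $Z$ be the union of $E_t(S)$, $X_0$, and the supports of all robust patterns meeting $X_0$, where robustness refers to $H_0$. Then $|Z\sm E_t(S)|\le ut(1+t^2)$. Let $X$ be any of these members and $v\in X\sm Z$. The vector $\one_X-\one_{X_0}\in\cD(H_0)$ extends a robust pattern whose support contains $v$ and misses $X_0$. This pattern has no negative entry, so $v$ lies in a team inside $X$. Thus $\sigma(\tau\cup X)\subseteq Z$, and (A) and (B) give
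\[
 \phi(S)\le|E_t(S)\cap W|+ut(1+t+t^2)\,.
\]
Apply Lemmas~\ref{lem:count} and~\ref{lem:rob}(b) with $\lambda=\frac14\lambda_0(1+\theta/u)^{-1/(t+1)}$. Since $\theta(2\lambda)^{t+1}\le u$, we obtain
\[
 |\cG|\le\bigl(C_4(1+\theta/u)^{t/(t+1)}\bigr)^u\le\max\Bigl\{C_5,\frac{\theta}{24u}\Bigr\}^u\le C_5^u+\frac{(\theta/24)^u}{u!}\,.
\]
The number of choices for $\tau$ is
\[
 \binom{N-\theta}{\ell-u}\le\mathrm e^{-\theta(\ell-u)/N}\binom N{\ell-u}\le\mathrm e^{-p\theta}(6p)^uM\,.
\]
So for $u\ge1$ the number of edges of order $u$ is at most
\begin{equation}\label{eq:order}
 M\mathrm e^{-p\theta}\Bigl((6C_5p)^u+\frac{(p\theta/4)^u}{u!}\Bigr)\,,
\end{equation}
and at most $M\mathrm e^{-p\theta}$ edges have order $0$. If $\theta\ge\theta_0=48C_5$, summation yields
\[
 |H_0|\le M\mathrm e^{-p\theta}\bigl(\mathrm e^{p\theta/4}+12C_5p\bigr)\le M\mathrm e^{-p\theta/2}\,.
\]

Now let $1\le\theta<\theta_0$. It suffices to show $|H_0|\le(1-p/2)M$. By~\eqref{eq:order}, only $O_t(p^2)M$ edges have order at least $2$.

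At most $(1-0.9p)M$ edges of $H_0$ are unions of teams. If $N'<N$, this is clear. Otherwise some $e\in H$ splits a team $T$, and as $N>k$ it misses a team $T'$. No $\ell-1$ other teams form edges of $H_0$ with both $T$ and $T'$. This excludes $\binom{N-2}{\ell-1}\ge0.9pM$ unions.

Every other edge of $H_0$ consists of $\ell-1$ teams and a $t$-set $\sigma$ that is not a team. By (B) there are at most $2^{2t\theta_0+t^2}$ such sets $\sigma$. Let $\delta=2^{-2t\theta_0-t^2}/20$, and suppose that one of them is completed to an edge of $H_0$ by at least $\delta\binom{N'}{\ell-1}$ sets of $\ell-1$ teams. Among $q=\lceil3/\delta\rceil$ independent random sets of $\ell-1$ teams there is a completion with probability at least $0.95$. By symmetry, a uniformly random set of $q\ell$ or more teams therefore contains a completion with at least this probability. As $p$ is small, $S_{\lambda_0}$ contains at least $q\ell$ teams with probability at least $0.95$. Thus $\one_\sigma$ is robust, a contradiction. Since $\binom{N'}{\ell-1}\le2pM$, there are at most $0.1pM$ edges of this last kind. Altogether $|H_0|\le(1-0.8p+O_t(p^2))M$, as desired.
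\end{proof}

\section{Proofs of the structure theorems}\label{sec:proofs}

\subsection{Fixed uniformity}
We prove Theorem~\ref{thm:fixed}. In this subsection a \emph{team} is a kernel of size $t$. As $s\ge t$, Lemma~\ref{lem:ker}(a) shows that every kernel contains or misses every team. Let $V_T$ be the union of the teams, $R=V\sm V_T$, and $H_T$ the set of edges inside $V_T$.

To each kernel $Y$ of size $s$ we attach the star of all edges $f$ with $Y\subseteq f\subseteq Y\cup B(Y)$. It has at most $|B(Y)|^h/h!$ edges. By Lemma~\ref{lem:ker}(b), every kernel meeting $B(Y)$ contains $Y$, so the sets $B(Y)$ are disjoint. They lie in $R$, since a team through $v\in B(Y)$ would be contained in $Y+v$ and split by $Y$.

If $(t,\ell,s)=(4,2,6)$, we need further stars. For a team $Q$, consider the pairs $P\subseteq R$ for which $Q\cup P$ is a kernel, and let $B'(Q)$ be their union. Since $1,2,5\notin I$, every kernel meeting such a pair contains $Q\cup P$. Hence all these pairs are disjoint, each belongs to only one team $Q$, and they avoid the sets $B(Y)$. We attach to $Q$ the star of all edges made of $Q$ and two of its pairs. It has at most $|B'(Q)|^2/2$ edges.

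Let $H_S$ be the union of all these stars and $H_R=H\sm(H_T\cup H_S)$. Only~(iii) remains to be proved. Put
\[
 b=(m/n)^{1/(h-1)}\quad\text{and}\quad\kappa=\frac{h-1}{\ell-1}\,.
\]
Then $\Delta(H)=O(b^h)$ and $n=O(b^\kappa)$. Moreover $\kappa<t$, because $h\le k-t$.

Suppose $|H_R|>\eta|R|b^{h-1}$, and apply Theorem~\ref{thm:fur} to $H_R$. Losing a constant factor, we may assume that the set $\Omega=\{j\colon f_j\in R\}$ is the same for all remaining edges $f$; it is nonempty. Now repeatedly delete all edges at a vertex of $R$ whose degree is below $\gamma b^{h-1}$, where $\gamma>0$ is a small constant. We are left with a nonempty $G\subseteq H_R$ in which every non-isolated vertex of $R$ has degree at least $\gamma b^{h-1}$.

Call the members of $\cM$ \emph{flats}, and let $\cl(A)$ be the smallest flat containing $A$. For $f\in G$ the set $f_A$ determines $f_{\cl(A)}$. If $A$ is a flat, then $f_A$ is a kernel, so $|A|\in I$. In particular,
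\begin{equation}\label{eq:single}
 \text{if $A$ is a flat and $|\cl(j)\sm A|=1$, then $|\cl(j)|>s$,}
\end{equation}
because $\cl(j)\cap A$ is a flat too. Choose $i\in\Omega$ such that $a=|\cl(i)|$ is maximal. Then $a>t$, as $f_{\cl(i)}$ is not a team. Fix a chain of flats
\[
 A_0=\cl(i)\,,\qquad A_q=\cl(A_{q-1}+j_q)\text{ with }j_q\notin A_{q-1}\,,
\]
ending at $[k]$. We bound the degree of $f_i$ in $G$ by counting the choices for $f_{j_q}$, given $f_{A_{q-1}}$. The \emph{length} of step $q$ is $|A_q\sm A_{q-1}|$.

Call the step \emph{attached} if $j_q\in\Omega$ and $\cl(j_q)$ contains some $x\in A_{q-1}$. Then each possible vertex $f_{j_q}$ lies in at least $\gamma b^{h-1}$ edges of $G$, all containing $f_x$. So there are at most $\Delta(H)/(\gamma b^{h-1})=O(b)$ choices. Any other step has length at least $t$, since it adds either a whole team or the whole flat $\cl(j_q)$, and it offers at most $n=O(b^\kappa)$ choices. In each of the following cases we show that the degree of $f_i$ is $o(b^{h-1})$ or that $G\subseteq H_S$. Either is a contradiction.

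\smallskip
\emph{Case 1: $a<s$.} For $j\in\Omega$, all flats inside $\cl(j)$ have sizes divisible by $t$. So every step has length at least $t$, and $a\ge2t$. The degree is at most $n^{\ell-2}=o(b^{h-1})$.

\smallskip
\emph{Case 2: $a=s$.} Here $s>t$, so $h<k-t$ and $h\kappa/t<h-1$. By~\eqref{eq:single} no step has length $1$. So the degree is $O(b^{h\max\{1/2,\kappa/t\}})$, which is $o(b^{h-1})$ unless $h=2$.

If $h=2$, then $\ell=2$, $s=2t-2$, and $t\ge3$. There is just one step, and it is attached. By~\eqref{eq:single} the flat $Q=\cl(j_1)\cap A_0$ has size $|\cl(j_1)|-2<s$, which must be divisible by $t$. Hence $|\cl(j_1)|$ is not divisible by $t$ and equals $s$. This gives $t=4$. For $f\in G$ the set $f_Q$ is a team, and the kernels $f_{A_0}$ and $f_{\cl(j_1)}$ each add a pair to it. These pairs lie in $R$, as kernels split no team. So $f\in H_S$.

\smallskip
\emph{Case 3: $a>s$.} The lengths sum to at most $h-1$, and a step of length $d\ge2$ offers $o(b^d)$ choices. So we may assume that $a=s+1$ and that there are $h-1$ steps of length $1$. These are attached. By~\eqref{eq:single} and the choice of $i$ we have $|\cl(j_q)|=s+1$, and $Q_q=\cl(j_q)\cap A_{q-1}$ is a flat of size $s$. Write $A_0=Q_1+j_0$. By~\eqref{eq:single}, $\cl(j_0)=A_0$. A flat of size $s$ thus contains none of $j_0,\dots,j_{h-1}$, so $Q_q=Q_1$ for all $q$. Therefore every $f\in G$ consists of the kernel $f_{Q_1}$ and $h$ vertices of its body, and $f\in H_S$. \qed

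\subsection{Large uniformity}
We prove Theorem~\ref{thm:large}. Put
\[
 \alpha_0=\frac{1}{2^{t+4}t}\quad\text{and}\quad L=\frac{(n/t)^\ell}{\ell!}\,.
\]
Choose $\eta>0$ small in terms of $t$ and $\epsilon$, and then $C$ large. In particular, $L\le\mathrm e^{\eta\ell}M$. Let $H_0$, the teams, $R$, $\theta$, and $c$ be as in Proposition~\ref{prop:div}. As $H$ is not a thick clique, $\theta\ge1$. Hence $|R|\le2t\theta$ and
\begin{equation}\label{eq:nondiv}
 |H\sm H_0|\ge M\bigl(1-\mathrm e^{-c\theta/N}\bigr)\ge\frac{cM\theta}{2N}\,.
\end{equation}
Call two sets \emph{near} if they share at least $s$ vertices. Every edge of $H\sm H_0$ is near one of the edges from Proposition~\ref{prop:div}(ii). Our first task is to make the number of such sets polynomial in $k$.

\begin{claim}\label{cl:cover}
There are a partition $H\sm H_0=H_1\cup H_2$ and a family $\cK$ of at most $k^6$ sets of size at most $k$ such that every edge of $H_1$ is near a member of $\cK$, and
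\[
 |H_1|\ge M/k^6\,,\qquad|H_2|\le2^{-\ell}M\,.
\]
\end{claim}

\begin{proof}
If $n\le k^5$, take $H_2=\emptyset$ and use Proposition~\ref{prop:div}(ii) and~\eqref{eq:nondiv}. Now let $n>k^5$, so that $\beta=n^{4/5}\ge\ell\sqrt{kn}$.

Every body $B(K)$ lies in $R$. Indeed, suppose $v\in B(K)$ belongs to an edge $f\in H_0$. There are edges meeting $f$ exactly in $K\cap f$ and in $(K\cap f)+v$, and these two sizes cannot both be divisible by $t$. So $v$ is in no edge of $H_0$, and hence in no team.

Choose kernels $K_1,K_2,\dots$ in turn, with $b_i=|B(K_i)|$ as large as possible subject to $B(K_i)$ being disjoint from the earlier bodies. Continue as long as $b_i\ge\beta$. Then $\sum b_i\le2t\theta$.

Given $f\in H\sm H_0$, take a kernel $K\subseteq f$ with the largest body. If $|B(K)|\ge\beta$, let the \emph{index} of $f$ be the first $i$ for which $B(K_i)$ and $B(K)$ share a vertex $v$. Then $b_i\ge|B(K)|$. Also $f$ is near $K_i$, by Lemma~\ref{lem:ker}(b) applied to $K_i$ and $K+v$. By Lemma~\ref{lem:ker}(c), at most $2^k(2b_i)^\ell/\ell!$ edges have index $i$. Likewise, by Proposition~\ref{prop:div}(ii), at most $2t^3k\theta\,2^k(2\beta)^\ell/\ell!$ edges of $H\sm H_0$ have no index.

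Let $\cK$ consist of the at most $1/\alpha_0$ kernels $K_i$ with $b_i>\alpha_0n$, and let $H_1$ consist of the edges with these indices. Since $2^k(2\alpha_0n)^\ell/\ell!=8^{-\ell}L$, we have
\[
 |H_2|\le8^{-\ell}L\Bigl(\frac{2t\theta}{\alpha_0n}+\frac{2t^3k\theta}{(\alpha_0n^{1/5})^\ell}\Bigr)\le2^{-\ell}\frac{M\theta}{N}\,.
\]
By~\eqref{eq:nondiv}, $|H_1|\ge cM\theta/(4N)$. In particular $\cK\ne\emptyset$, so $|R|>\alpha_0n$ and $\theta\ge\alpha_0N/2$. Thus $|H_1|\ge M/k^6$.
\end{proof}

For an $s$-set $Y$ let $H(Y)$ be the set of edges containing $Y$. Call $s$-sets $Y,Y'$ \emph{separated} if $|Y\sm Y'|\ge\eta\ell$. The next claim says that separated stars need private vertices.

\begin{claim}\label{cl:sep}
Let $\alpha_0\le\alpha\le1$. If $Y_1,\dots,Y_j$ are pairwise separated and $|H(Y_i)|\ge(\alpha n)^\ell/\ell!$ for all $i$, then $j(\alpha-3\eta)n\le|R|$.
\end{claim}

\begin{proof}
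We may assume $j\le3/\alpha_0$, since for $j=3/\alpha_0$ the conclusion is already impossible. We first find pairwise orthogonal families $\cF_i\subseteq H(Y_i)$ with $|\cF_i|\ge|H(Y_i)|/2$.

Draw $q=4jtn$ edges from each $H(Y_i)$, uniformly and independently. Let $\cF_i$ consist of the edges of $H(Y_i)$ whose characteristic vectors lie in the subgroup of $\ZZ_t^V$ generated by its sample. The probabilities that successive draws enlarge this subgroup are nonincreasing and sum to at most $tn$. So the expected proportion of $H(Y_i)$ outside $\cF_i$ is at most $tn/q=1/(4j)$. With probability at least $1/2$, all $\cF_i$ therefore have the required size.

Let $f\in H(Y_i)$ and $f'\in H(Y_{i'})$ be sampled edges, $i\ne i'$. If they are near, then $f\sm Y_i$ has at least $\eta\ell/2$ vertices in $Y_{i'}$, or $f'\sm Y_{i'}$ has that many in $f$. At most $2^k(\ell/n)^{\eta\ell/2}n^\ell/\ell!$ sets of size $\ell$ have at least $\eta\ell/2$ vertices in a given set of size at most $k$. So $f$ and $f'$ are near with probability at most
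\[
 2^{k+1}\alpha_0^{-\ell}(\ell/n)^{\eta\ell/2}\le(\ell/n)^{\eta\ell/4}\le n^{-3}\,.
\]
There are only $O_t(n^2)$ such pairs, so we can fix an outcome in which none is near and all $\cF_i$ have the required size. The samples are then pairwise orthogonal, and by bilinearity so are the $\cF_i$.

Let $U_i$ be the set of vertices $v$ for which $\one_{\{v\}}$ is robust for $\cF_i$. By Lemma~\ref{lem:rob}(a) the sets $U_i$ are disjoint. They miss all teams, because $H_0$ is orthogonal to $\cF_i$. It remains to show $|U_i|\ge(\alpha-3\eta)n$.

Fix $0\le u\le\ell$ and a set $Q\subseteq U_i\sm Y_i$ of size $\ell-u$. Let $\cG$ be the family of $u$-sets $X$ disjoint from $U_i\cup Y_i$ with $Y_i\cup Q\cup X\in\cF_i$. Members of $\cG$ that agree outside $S$ can differ only on $E_1(S)$, taken with respect to $\cF_i$. So $\phi(S)\le|E_1(S)|$. Lemmas~\ref{lem:count} and~\ref{lem:rob}(b) with $\lambda=\ell/(\eta n)$ give
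\[
 |\cG|\le(\eta n/\ell)^u\,2^{4C_2\lambda^2n}\le2^{\eta\ell}(\eta n)^u/u!\,.
\]
Summing over $Q$ and $u$, we get
\[
 \frac{(\alpha n)^\ell}{2\,\ell!}\le|\cF_i|\le2^{\eta\ell}\frac{(|U_i|+\eta n)^\ell}{\ell!}\,,
\]
and the claim follows on taking $\ell$th roots.
\end{proof}

Put $\alpha_1=1/(t+\frac12)$. Call an $s$-set $Y$ \emph{popular} if $|H(Y)|\ge(\alpha_0n)^\ell/\ell!$, and \emph{heavy} if $|H(Y)|\ge(\alpha_1n)^\ell/\ell!$. Every edge of $H_1$ contains an $s$-subset of a member of $\cK$. The unpopular such subsets account for at most $k^62^k(\alpha_0t)^\ell L=k^616^{-\ell}L$ edges.

By Claim~\ref{cl:sep}, a maximal family of pairwise separated popular sets has at most $2/\alpha_0$ members. Every popular set arises from one of them by exchanging fewer than $\eta\ell$ vertices. So each member of $\cK$ has at most $(2/\alpha_0)(\mathrm et/\eta)^{2\eta\ell}$ popular subsets. Each of these that is not heavy lies in at most $(\alpha_1t)^\ell L\le\mathrm e^{-\ell/(3t)}L$ edges. As $\eta$ is small, it follows that at most $\mathrm e^{-\ell/(4t)}M$ edges of $H_1$ contain no heavy set.

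Since $|H_1|\ge M/k^6$, a heavy set exists. Claim~\ref{cl:sep} with $j=1$ gives $|R|\ge n/(t+1)$. Hence $\theta\ge N/(2t+2)$, and Proposition~\ref{prop:div}(iii) yields $|H_0|\le\mathrm e^{-c\ell/(2t+2)}M$. Together with the bound on $|H_2|$, this shows that all but $\epsilon m$ edges of $H$ contain a heavy set.

Finally, take a maximal family of pairwise separated heavy sets. By Claim~\ref{cl:sep} it has at most $1/(\alpha_1-3\eta)<t+1$ members. Every heavy set shares more than $s-\eta\ell\ge(1-\epsilon)s$ vertices with one of them. This proves Theorem~\ref{thm:large}. \qed

\end{document}
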